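\documentclass{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\K}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\operatorname{R}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\mr}{\operatorname{m}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[The direct sum conjecture for tensors with three slices]
{Strassen's direct sum conjecture for tensors with three slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rank of a direct sum of two tensors is the sum of their ranks whenever one summand has format $3 \times b \times c$. The other summand is arbitrary, and the field is $\RR$ or is algebraically closed. Over $\CC$ every minimal decomposition of such a sum splits. Additivity fails for a summand of format $5 \times 6 \times 7$. For general tensors in a wide range of formats we determine the least amount by which they can raise the rank of a direct sum.
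\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $\R(T)$ denote the rank of a tensor $T \in A \ot B \ot C$, that is, the least number of terms in an expression $T = \sum \alpha_s \ot \beta_s \ot \gamma_s$. Strassen \cite{strassen} conjectured that
\[
\R(T \oplus S) = \R(T) + \R(S)
\]
for all $T$ and $S$. Feig and Winograd \cite{feig-winograd} asked whether, moreover, every minimal decomposition of $T \oplus S$ is the union of a decomposition of $T$ and a decomposition of $S$. Shitov \cite{shitov} disproved the conjecture with tensors of very large format, see also \cite{borovik} and \cite{shitov-higher}. This leaves the problem of deciding for which summands $T$ it is true.

In 1986 Ja'Ja' and Takche \cite{jaja-takche} proved the conjecture when $T$ has two slices, i.e. when $\dim A \le 2$. For three slices only special cases have been settled since. Over $\CC$, Buczy\'nski, Postinghel and Rupniewski \cite{bpr} proved additivity when \emph{two} of the spaces $A$, $B$, $C$ have dimension at most $3$, and also when $\R(T) \le 6$. Rupniewski \cite{rupniewski} treated the case when both summands have format $3 \times 4 \times 4$. Recently Li proved additivity when $\R(T) \le 8$ \cite{li-gap} and when $T$ is a Hankel tensor \cite{li-hankel}.

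Here we prove Strassen's conjecture, and over $\CC$ its strong form, for every tensor $T$ with three slices and every tensor $S$. Such a $T$ is a matrix of linear forms in three variables. Unlike pencils, these matrices admit no normal form, and our proof does not use one. We also show that three cannot be replaced by five. Section 2 contains the results that we quote. The positive results are proved in section 3, the negative results in section 4.

\subsection{Notations and conventions}

\begin{align*}
\K = & \text{ the base field; all vector spaces have finite dimension;} \\
a, b, c = & \text{ the dimensions of $A$, $B$, $C$; we call $a \times b \times c$ the format of $T$;} \\
T \oplus S = & \text{ the sum of $T \in A \ot B \ot C$ and $S \in X \ot Y \ot Z$} \\
& \text{ inside $(A \oplus X) \ot (B \oplus Y) \ot (C \oplus Z)$;} \\
\mr(T) = & \text{ the minimum of $\R(T \oplus S) - \R(S)$ over all tensors $S$;} \\
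\sr(T) = & \text{ the slice rank of $T$, i.e. the least value of $\dim A_0 + \dim B_0 + \dim C_0$} \\
& \text{ such that $T \in A_0 \ot B \ot C + A \ot B_0 \ot C + A \ot B \ot C_0$;} \\
\mu(T) = & \text{ the minimum of $\R(T - T') + \dim B' + \dim C'$} \\
& \text{ over all $B' \subset B$, $C' \subset C$ and $T' \in A \ot B' \ot C'$;} \\
[n] = & \ \{ 1, \ldots, n \}.
\end{align*}
The \emph{slices} of $T$ along $A$ are its contractions with the elements of $A^*$. They form a linear space of matrices in $B \ot C$. We call $T$ \emph{additive} if $\mr(T) = \R(T)$, in other words if Strassen's conjecture holds for $T$ and every $S$. A decomposition of $T \oplus S$ \emph{splits} if each of its terms lies in $A \ot B \ot C$ or in $X \ot Y \ot Z$.

\subsection{Summands with three slices}

If $\K$ is algebraically closed or $\K = \RR$, then every tensor with $a \le 3$ is additive (theorem \ref{3.2.1}). If $\K = \CC$, then every minimal decomposition of $T \oplus S$ splits (theorem \ref{3.2.2}). Both statements come from the argument that gives the inequality $\mr(T) \ge \mu(T)$ over any field. We remove terms from a decomposition of $T \oplus S$ by substituting in two factors at once, a device familiar from the work of Alder and Strassen \cite{alder-strassen}. The matroid union theorem gives the exact number of terms that can be so removed. When this number is small, most of $T$ lies in a small subspace $A \ot B' \ot C'$, where a bound of Atkinson and Stephens \cite{atkinson-stephens} applies.

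\subsection{Summands with more slices}

Over an infinite field every tensor satisfies
\[
\mu(T) \le \mr(T) \le a + b + c - \sr(T).
\]
The upper bound is theorem \ref{4.3.1}. Its proof uses Shitov's idea \cite{shitov}, \cite{shitov-higher} of replacing a slice of high rank by a family of slices of rank one. The two bounds agree for general tensors whose format is not too unbalanced. For instance, a general complex $n \times n \times n$ tensor with $n \ge 6$ has $\mr(T) = 2n$, although its rank exceeds $n^2/3$. A general tensor of format $5 \times 6 \times 7$ is not additive, and neither is the multiplication of $3 \times 3$ matrices. These results are collected in Table 1.

We do not settle the case of four slices. At the end of section 4 we relate it to a question about maximal rank.

\begin{table}[!ht]
\begin{center}
Table 1. Summary for $\K = \CC$ and $a \le b \le c$.

\medskip

{\small
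\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline \hline
the tensor $T$ & $\mr(T)$ & additive & reference \\
\hline
arbitrary, $a \le 3$ & $\R(T)$ & yes & \ref{3.2.1} \\
\hline
$n \times n$ matrix multiplication, $n \ge 3$ & $\le 2n^2$ & no & \ref{4.3.2} \\
\hline
general, $abc > (b+c)(a+b+c-2)$ & $\le b+c$ & no & \ref{4.4.1}(i) \\
\hline
general, $ab \ge 2(a+b+c-2)$ & $b+c$ & iff $\R(T) = b+c$ & \ref{4.4.1}(ii) \\
\hline \hline
\end{tabular}
}
\end{center}
\end{table}

\section{Preliminaries}

\subsection{Rank, slice rank and substitution}

Applying linear maps to the factors increases neither the rank nor the slice rank. In particular, these numbers do not depend on the ambient spaces. Every slice of $T$ has rank at most $\R(T)$. The dimension of the space of slices along any factor lies between $\sr(T)$ and $\R(T)$.

In a minimal decomposition $T = \sum \alpha_s \ot \beta_s \ot \gamma_s$ the matrices $\beta_s \ot \gamma_s$ are linearly independent, since otherwise one term could be absorbed into the others. The same holds for the other two pairs of factors.

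A linear map $f$ defined on $A$ lowers the slice rank by at most $\dim \ker f$. Indeed, choose a complement $A_1$ to $\ker f$ and write $T = T_0 + T_1$ with $T_0 \in \ker f \ot B \ot C$ and $T_1 \in A_1 \ot B \ot C$. Then $\sr(T_0) \le \dim \ker f$, and $T_1$ is isomorphic to the image of $T$. Thus, for linear maps $f$, $g$, $h$ of ranks $p$, $q$, $r$,
\begin{equation}
\label{slice-drop}
\sr((f \ot g \ot h) T) \ge \sr(T) - (a-p) - (b-q) - (c-r).
\end{equation}

Let $S_0 \in X \ot Y \ot Z$ and let $U = (U_1, U_2, U_3)$ be a triple of subspaces $U_1 \subset Y \ot Z$, $U_2 \subset X \ot Z$, $U_3 \subset X \ot Y$. We denote by $\R(S_0; U)$ the least rank of a tensor in
\[
S_0 + X \ot U_1 + Y \ot U_2 + Z \ot U_3.
\]
Here and below the factors of a tensor product are understood to be put back in their natural order. The following is a standard form of the substitution method, cf. \cite{aft}, \cite{shitov}.

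\begin{prop}
\label{2.1.1}
Choose a basis of each $U_i$. For each basis element $\varphi$ adjoin a new basis vector $e_\varphi$ to the factor that does not occur in $U_i$. Then $S = S_0 + \sum_\varphi e_\varphi \ot \varphi$ satisfies
\[
\R(S) \ge \R(S_0; U) + \dim U_1 + \dim U_2 + \dim U_3.
\]
\end{prop}

\begin{proof}
Let $X \oplus X_1$ be the enlarged first factor, $X_1$ being spanned by the new vectors. Take a minimal decomposition of $S$. The $X_1$-components of the first factors of its terms span $X_1$, because the chosen matrices $\varphi \in U_1$ are linearly independent. Select $\dim U_1$ terms for which these components form a basis. There is a projection onto $X$ that kills the first factors of the selected terms. It replaces $\sum_{\varphi \in U_1} e_\varphi \ot \varphi$ by an element of $X \ot U_1$ and does not change the other summands of $S$. We repeat this for the second factor, then for the third.
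\end{proof}

\subsection{Unions of independent sets}

We need the matroid union theorem of Edmonds and Nash-Williams for two families of vectors, see section 11.3 of \cite{oxley}.

\begin{theorem}
\label{2.2.1}
Let $\beta_1, \ldots, \beta_n \in B$ and $\gamma_1, \ldots, \gamma_n \in C$. Consider pairs of disjoint subsets $I, J \subset [n]$ such that $(\beta_s)_{s \in I}$ and $(\gamma_s)_{s \in J}$ are linearly independent families. The maximum of $|I| + |J|$ over such pairs equals
\[
\min_{P \subset [n]} \big( n - |P| + \dim \langle \beta_s \rangle_{s \in P} + \dim \langle \gamma_s \rangle_{s \in P} \big).
\]
\end{theorem}

\subsection{Rank bounds}

The next bound is due to Atkinson and Stephens \cite{atkinson-stephens} over $\CC$, and to Sumi, Miyazaki and Sakata \cite{sms} over $\RR$. We recall their argument, which works over every algebraically closed field.

\begin{prop}
\label{2.3.1}
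Assume that $\K$ is algebraically closed or that $\K = \RR$. If $a \le 3$, then $\R(T) \le b + c$.
\end{prop}

\begin{proof}
We may assume that $1 \le b \le c$. Write $T$ as a triple $(M_1, M_2, M_3)$ of $b \times c$-matrices, in bases for which $M_3$ vanishes outside the positions $(i,i)$. Let $\Lambda$ be a diagonal $b \times b$-matrix with distinct diagonal entries. For $\varepsilon \neq 0$ put
\[
D_1 = \varepsilon^{-1} \begin{bmatrix} I & 0 \end{bmatrix}, \qquad
D_2 = \varepsilon^{-1} \begin{bmatrix} \Lambda & 0 \end{bmatrix}.
\]
The triple $(-D_1, -D_2, M_3)$ has rank at most $b$. It remains to show that the pair $(M_1 + D_1, M_2 + D_2)$ has rank at most $c$.

Let $M_i'$ be the left $b \times b$-block of $M_i$. For suitable $\varepsilon \neq 0$ the matrix
\[
(I + \varepsilon M_1')^{-1} (\Lambda + \varepsilon M_2')
\]
is defined and has $b$ distinct eigenvalues in $\K$. This holds for all but finitely many $\varepsilon$ if $\K$ is algebraically closed, and for small $\varepsilon$ if $\K = \RR$. Row and column operations then bring our pair to the form $\begin{bmatrix} I & 0 \end{bmatrix}$, $\begin{bmatrix} \Lambda' & \star \end{bmatrix}$, with $\Lambda'$ diagonal. One term suffices for each of the $c$ columns.
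\end{proof}

For the strong form of the conjecture we will quote the following refinement, which is proved in section 4 of \cite{sms}, separately for $b = c$ and for $b \neq c$.

\begin{theorem}
\label{2.3.2}
If $\K = \CC$, $a \le 3$ and $b, c \ge 1$, then $\R(T) \le b + c - 1$.
\end{theorem}

\section{Summands with three slices}

\subsection{Substitution in two factors}

In this subsection the field and the tensors $T \in A \ot B \ot C$, $S \in X \ot Y \ot Z$ are arbitrary. Consider a decomposition
\begin{equation}
\label{decomposition}
T \oplus S = \sum_{s=1}^n (\alpha_s + x_s) \ot (\beta_s + y_s) \ot (\gamma_s + z_s),
\end{equation}
where $\alpha_s \in A$, $x_s \in X$, and so on. Note that $T = \sum \alpha_s \ot \beta_s \ot \gamma_s$ and $S = \sum x_s \ot y_s \ot z_s$. For $P \subset [n]$ we write
\[
B_P = \langle \beta_s \rangle_{s \in P}, \qquad
C_P = \langle \gamma_s \rangle_{s \in P}, \qquad
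T_P = \sum_{s \in P} \alpha_s \ot \beta_s \ot \gamma_s.
\]
Thus $T_P \in A \ot B_P \ot C_P$ and $\R(T - T_P) \le n - |P|$.

\begin{prop}
\label{3.1.1}
There is a subset $P \subset [n]$ such that
\[
n - \R(S) \ge n - |P| + \dim B_P + \dim C_P.
\]
\end{prop}

\begin{proof}
Take $I$, $J$ attaining the maximum and $P$ attaining the minimum in \ref{2.2.1}. By linear independence there are linear maps $g \colon B \to Y$ and $h \colon C \to Z$ such that
\[
g(\beta_s) = -y_s \quad \text{for } s \in I, \qquad h(\gamma_s) = -z_s \quad \text{for } s \in J.
\]
Apply to the three factors in (\ref{decomposition}) the maps
\[
\alpha + x \mapsto x, \qquad \beta + y \mapsto g(\beta) + y, \qquad \gamma + z \mapsto h(\gamma) + z.
\]
They fix $S$, and they kill $T$ because the first map vanishes on $A$. They also kill the terms indexed by $I \cup J$. As $I$ and $J$ are disjoint, we obtain $\R(S) \le n - |I| - |J|$, which is the required inequality.
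\end{proof}

\begin{corollary}
\label{3.1.2}
For every tensor $T$ we have $\mr(T) \ge \mu(T)$. In particular, $T$ is additive if for all subspaces $B' \subset B$, $C' \subset C$ every tensor in $A \ot B' \ot C'$ has rank at most $\dim B' + \dim C'$.
\end{corollary}

\begin{proof}
Apply \ref{3.1.1} to a minimal decomposition and take $T' = T_P$ in the definition of $\mu(T)$. Under the stated condition every $T' \in A \ot B' \ot C'$ satisfies
\[
\R(T) \le \R(T - T') + \R(T') \le \R(T - T') + \dim B' + \dim C',
\]
hence $\R(T) \le \mu(T) \le \mr(T)$. The inequality $\mr(T) \le \R(T)$ is trivial.
\end{proof}

\subsection{Additivity and splitting}

\begin{theorem}
\label{3.2.1}
Assume that $\K$ is algebraically closed or that $\K = \RR$. Let $T \in A \ot B \ot C$, where one of the three spaces has dimension at most $3$. Then
\[
\R(T \oplus S) = \R(T) + \R(S) \qquad \text{for every tensor $S$.}
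\]
\end{theorem}

\begin{proof}
Permuting the factors, we may assume that $a \le 3$. The condition in \ref{3.1.2} is then provided by \ref{2.3.1}.
\end{proof}

\begin{theorem}
\label{3.2.2}
Assume that $\K = \CC$ and let $T$ be as in \ref{3.2.1}. Then, for every tensor $S$, every minimal decomposition of $T \oplus S$ splits.
\end{theorem}

\begin{proof}
Assume that $a \le 3$ and that (\ref{decomposition}) is minimal, so that $n = \R(T) + \R(S)$. Take $P$ as in \ref{3.1.1} and put $Q = [n] \setminus P$. We have
\[
|Q| + \dim B_P + \dim C_P \le \R(T) \le |Q| + \R(T_P).
\]
If $B_P$ and $C_P$ were both non-zero, this would contradict \ref{2.3.2}. Hence $T_P = 0$. The same inequalities now give $B_P = 0$, $C_P = 0$ and $|Q| = \R(T)$. In particular, $T = \sum_{s \in Q} \alpha_s \ot \beta_s \ot \gamma_s$ is a minimal decomposition.

The components of (\ref{decomposition}) in $X \ot B \ot C$, $A \ot Y \ot C$ and $A \ot B \ot Z$ vanish. Since $\beta_s = 0$ and $\gamma_s = 0$ for $s \in P$, this reads
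\[
\sum_{s \in Q} x_s \ot \beta_s \ot \gamma_s = 0, \qquad
\sum_{s \in Q} \alpha_s \ot y_s \ot \gamma_s = 0, \qquad
\sum_{s \in Q} \alpha_s \ot \beta_s \ot z_s = 0.
\]
The independence property of minimal decompositions recalled in subsection 2.1 shows that $x_s$, $y_s$, $z_s$ vanish for $s \in Q$. It follows that $S = \sum_{s \in P} x_s \ot y_s \ot z_s$. This decomposition is minimal because $|P| = \R(S)$. The component of (\ref{decomposition}) in $A \ot Y \ot Z$ gives $\sum_{s \in P} \alpha_s \ot y_s \ot z_s = 0$, hence $\alpha_s = 0$ for $s \in P$.
\end{proof}

By induction, rank is additive on any finite direct sum in which all summands but one have a factor of dimension at most $3$. The position of that factor may vary from one summand to another.

\section{Summands with more slices}

In this section $\K$ is infinite. We fix a non-zero tensor $T \in A \ot B \ot C$ and we write
\[
\kappa = a + b + c - \sr(T), \qquad N = 8abc.
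\]
Our aim is to construct $S$ such that $\R(T \oplus S) \le \R(S) + \kappa$.

\subsection{An auxiliary tensor}

\begin{claim}
\label{4.1.1}
There is a decomposition $T = \sum_{s=1}^N \alpha_s \ot \beta_s \ot \gamma_s$ such that any $bc$ of the matrices $\beta_s \ot \gamma_s$ form a basis of $B \ot C$, and likewise for the other two pairs of factors.
\end{claim}

\begin{proof}
Choose $N$ triples of vectors satisfying these conditions and such that any $abc$ of the tensors $\alpha_s \ot \beta_s \ot \gamma_s$ form a basis of $A \ot B \ot C$. This is possible because each condition is the non-vanishing of a determinant that is not identically zero. The vectors $w \in \K^N$ for which $T = \sum w_s \, \alpha_s \ot \beta_s \ot \gamma_s$ form a non-empty affine space. No coordinate $w_s$ is constant on this space, since $N > abc$. Thus we may take all $w_s$ non-zero and absorb them into the vectors $\gamma_s$.
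\end{proof}

Let $X$ be the quotient of $\K^N$ by the subspace of vectors $(\omega(\beta_s \ot \gamma_s))_s$, $\omega \in (B \ot C)^*$. Let $x_s \in X$ be the image of the $s$-th standard basis vector. Then
\[
\dim X = N - bc, \qquad \sum_s x_s \ot \beta_s \ot \gamma_s = 0.
\]
Any $N - bc$ of the vectors $x_s$ form a basis of $X$, because a form $\omega$ vanishing on $bc$ of the matrices $\beta_s \ot \gamma_s$ is zero. In the same way we define vectors $y_s \in Y$ and $z_s \in Z$ such that
\[
\sum_s \alpha_s \ot y_s \ot \gamma_s = 0, \qquad \sum_s \alpha_s \ot \beta_s \ot z_s = 0.
\]
Any $N - ac$ of the $y_s$ form a basis of $Y$, and any $N - ab$ of the $z_s$ form a basis of $Z$. Put $S_0 = \sum x_s \ot y_s \ot z_s$. We obtain the identity
\begin{multline}
\label{identity}
\sum_{s=1}^N (\alpha_s + x_s) \ot (\beta_s + y_s) \ot (\gamma_s + z_s) = \\
T + S_0 + \sum_s \alpha_s \ot y_s \ot z_s + \sum_s x_s \ot \beta_s \ot z_s + \sum_s x_s \ot y_s \ot \gamma_s.
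\end{multline}
The device of cancelling mixed terms by imposing linear relations goes back to Sch\"onhage \cite{schonhage}. Let $U_1 \subset Y \ot Z$, $U_2 \subset X \ot Z$, $U_3 \subset X \ot Y$ be the spaces of slices of the last three sums along $A$, $B$, respectively $C$.

\begin{prop}
\label{4.1.2}
We have $\R(S_0; U) \ge N - \kappa$.
\end{prop}

\begin{proof}
The elements of $X \ot U_1$ are the tensors $\sum f(\alpha_s) \ot y_s \ot z_s$, where $f \colon A \to X$ is linear. Similarly, the elements of $Y \ot U_2$ and $Z \ot U_3$ come from linear maps $g \colon B \to Y$ and $h \colon C \to Z$. Applying $f$, $g$, $h$ to (\ref{identity}), we see that the tensors whose rank we must bound are
\[
S' = \sum_{s=1}^N x_s' \ot y_s' \ot z_s' - (f \ot g \ot h) T,
\]
\[
x_s' = x_s + f(\alpha_s), \qquad y_s' = y_s + g(\beta_s), \qquad z_s' = z_s + h(\gamma_s).
\]
Write $n = \R(S')$. We may assume that $n \le N$. Select $\min(n, \dim Y - b - 1)$ terms in a minimal decomposition of $S'$. There is a subspace $E \subset Y^*$ of dimension $b+1$ that annihilates their second factors. Let $S_E'$ be the image of $S'$ in $X \ot E^* \ot Z$. Then
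\begin{equation}
\label{restriction}
\R(S_E') \le \max (0, \ n - N + ac + b + 1).
\end{equation}
We will prove that
\begin{equation}
\label{goal}
\R(S_E') \ge ac + b + 1 - \kappa.
\end{equation}
The right-hand side equals $(a-1)(c-1) + \sr(T)$, so it is positive. Hence (\ref{restriction}) and (\ref{goal}) give $n \ge N - \kappa$, as required.

\medskip

\noindent
Let $\bar y_s$ be the image of $y_s'$ in $E^*$ and put $J = \{ s \mid \bar y_s \neq 0 \}$. We first bound $|J|$ from above. Choose $\eta \in E$ such that $\eta(y_s') \neq 0$ for all $s \in J$. By (\ref{restriction}), the slice of $S_E'$ given by $\eta$ has rank at most $ac + b + 1$. Its image in $X/f(A) \ot Z/h(C)$ is
\[
\sum_{s \in J} \eta(y_s') \, \bar x_s \ot \bar z_s,
\]
where $\bar x_s$ and $\bar z_s$ are the classes of $x_s$ and $z_s$. The space of linear relations among the $\bar x_s$ has dimension at most $bc + a$, and that among the $\bar z_s$ has dimension at most $ab + c$. By Sylvester's inequality the displayed matrix has rank at least $|J| - (bc + a) - (ab + c)$. Thus
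\[
|J| \le ab + bc + ac + a + b + c + 1 \le 7abc = N - abc.
\]
It follows that $(x_s)_{s \in J}$ and $(z_s)_{s \in J}$ are linearly independent families.

\medskip

\noindent
Next we bound $|J|$ from below. Let $q$ be the rank of the map $\bar g \colon B \to E^*$ induced by $g$. The forms $\eta \in E$ for which $\eta \circ g = 0$ make up a space of dimension $b + 1 - q \ge 1$. They vanish on $y_s$ for all $s \notin J$. These $N - |J|$ vectors therefore do not span $Y$, so they are linearly independent. We deduce that
\begin{equation}
\label{support}
b + 1 - q \le \dim Y - (N - |J|) = |J| - ac.
\end{equation}

\medskip

\noindent
Finally, we estimate the dimension of the space $L \subset X \ot E^*$ of slices of $S_E'$ along $Z$. Let $p$ be the rank of $f$. Put $Z_0 = \langle z_s' \rangle_{s \in J}$ and write $\dim Z_0 = |J| - k$. The space $Z_0 + h(C)$ contains the independent vectors $z_s$, $s \in J$. Hence the map $\bar h \colon C \to Z/Z_0$ induced by $h$ has rank at least $k$.

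Consider the natural map $\pi \colon L \to X/f(A) \ot E^*$. Its image consists of the matrices
\[
\sum_{s \in J} \zeta(z_s') \, \bar x_s \ot \bar y_s, \qquad \zeta \in Z^*.
\]
The coefficient vectors $(\zeta(z_s'))_{s \in J}$ fill a subspace of dimension $|J| - k$. At least $|J| - p$ of the vectors $\bar x_s$, $s \in J$, are linearly independent. Since $\bar y_s \neq 0$, the same is true of the matrices $\bar x_s \ot \bar y_s$. Thus
\[
\dim \pi(L) \ge |J| - k - p.
\]
The slices of $S_E'$ given by forms $\zeta$ vanishing on $Z_0$ are the slices of $-(f \ot \bar g \ot \bar h) T$ along the third factor. They lie in the kernel of $\pi$. By (\ref{slice-drop}),
\[
\dim \ker \pi \ge \sr((f \ot \bar g \ot \bar h) T) \ge p + q + k - \kappa.
\]
Adding the last two estimates and using (\ref{support}), we find
\[
\R(S_E') \ge \dim L \ge |J| + q - \kappa \ge ac + b + 1 - \kappa.
\]
This is (\ref{goal}).
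\end{proof}

\subsection{Reduction to slices of rank one}

We now enlarge the spaces $U_i$ to spaces spanned by matrices of rank one, without lowering $\R(S_0; U)$. The idea of doing so, and of using repeated coordinates for the purpose, is due to Shitov \cite{shitov}, \cite{shitov-higher}. We give a proof of the version that we need.

\begin{claim}
\label{4.2.1}
Let $Y$, $Z$ be vector spaces, $V \subset Y \ot Z$ a subspace and $n \ge 0$ an integer. There are spaces $Y^+ \supset Y$, $Z^+ \supset Z$ and a subspace $\Phi \subset Y^+ \ot Z^+$ with the following properties:
\begin{enumerate}
\item[(i)] $\Phi$ contains $V$ and is spanned by matrices of rank one;
\item[(ii)] for every linear subspace $\Psi \subset \Phi$ consisting of matrices of rank at most $n$ there are projections $Y^+ \to Y$ and $Z^+ \to Z$ whose tensor product maps $\Psi$ into $V$.
\end{enumerate}
\end{claim}

\begin{proof}
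We may assume that $V \neq 0$. Let $v_1, \ldots, v_t$ be a basis of $V$. Put $n' = n + \dim Y$ and $e = 2(n' + t)$. Take $Y^+ = Y \oplus \cdots \oplus Y$ and $Z^+ = Z \oplus \cdots \oplus Z$ of the same dimension $m$, each sum having more than $3et$ summands. Embed $Y$ and $Z$ diagonally. Bases of $Y$ and $Z$ identify $Y^+ \ot Z^+$ with the space of $m \times m$-matrices.

Given $m \times m$-matrices $G_1, \ldots, G_t$, let $\Phi$ be the space of all matrices
\[
\varphi = \sum_{k=1}^t \big( \Lambda_k G_k + (v_k - G_k) \Theta_k \big),
\]
where $\Lambda_k = \operatorname{diag}(\lambda_{k1}, \ldots, \lambda_{km})$ and $\Theta_k = \operatorname{diag}(\theta_{k1}, \ldots, \theta_{km})$. It is spanned by matrices having a single non-zero row or a single non-zero column. Taking $\Lambda_k = \Theta_k = I$ and the other diagonal matrices zero we obtain $v_k$. This proves (i).

Assume that $\varphi$ has rank at most $n$. The columns of each $v_k \Theta_k$ lie in $Y$, so the matrix $H = \sum_k (\Lambda_k G_k - G_k \Theta_k)$ has rank at most $n'$. Its entries are
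\begin{equation}
\label{entries}
H_{ij} = \sum_{k=1}^t (\lambda_{ki} - \theta_{kj}) (G_k)_{ij}.
\end{equation}
Put $\Omega_k = \{ (i,j) \mid \lambda_{ki} \neq \theta_{kj} \}$. We show that $G_1, \ldots, G_t$ can be chosen so that the condition $\operatorname{rank} H \le n'$ forces $|\Omega_k| \le em$ for all $k$.

Fix $k$ and a set $\Omega$ of more than $em$ positions. Consider the tuples $(G_1, \ldots, G_t)$ for which there are diagonal matrices with $\Omega_k = \Omega$ and $\operatorname{rank} H \le n'$. Write $H = H' H''$, with factors of sizes $m \times n'$ and $n' \times m$. By (\ref{entries}), the entries of $G_k$ in the positions from $\Omega$ are rational functions of the remaining $tm^2 - |\Omega|$ entries of the tuple and of the $em$ entries of $H'$, $H''$ and of the diagonal matrices. These are fewer than $tm^2$ parameters, so a non-zero polynomial vanishes on all the tuples under consideration. There are finitely many pairs $(k, \Omega)$ and $\K$ is infinite. We may therefore fix a tuple on which none of these polynomials vanishes.

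Let now $\varphi \in \Phi$ have rank at most $n$. For each $k$ there is a row $i_0$ containing at most $e$ elements of $\Omega_k$. Put $\tau_k = \lambda_{k i_0}$. Then $\theta_{kj} = \tau_k$ for all but at most $e$ indices $j$. As $m > 2e$, every row $i$ for which $\lambda_{ki} \neq \tau_k$ contains at least $m/2$ elements of $\Omega_k$, so there are at most $2e$ such rows. We have
\[
\varphi - \sum_k \tau_k v_k = \sum_k \big( (\Lambda_k - \tau_k I) G_k + (v_k - G_k)(\Theta_k - \tau_k I) \big).
\]
Thus $\varphi \in V + W_F$ for some set $F \subset [m]$ of at most $3et$ elements, where $W_F$ denotes the space of matrices whose entry $(i,j)$ vanishes whenever $i \notin F$ and $j \notin F$.

A space $\Psi$ as in (ii) is covered by the finitely many subspaces $V + W_F$, hence it is contained in one of them. Choose a summand of $Y^+$ and a summand of $Z^+$ whose coordinates avoid the corresponding set $F$. The projections to these summands restrict to the identity on $Y$, respectively on $Z$, and their tensor product kills $W_F$. This proves (ii).
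\end{proof}

\begin{prop}
\label{4.2.2}
There are spaces $\widetilde X \supset X$, $\widetilde Y \supset Y$, $\widetilde Z \supset Z$ and a triple $\Phi = (\Phi_1, \Phi_2, \Phi_3)$ of spaces spanned by matrices of rank one, such that $\Phi_i \supset U_i$ and such that, in $\widetilde X \ot \widetilde Y \ot \widetilde Z$,
\[
\R(S_0; \Phi) \ge \R(S_0; U).
\]
\end{prop}

\begin{proof}
Put $n_0 = \R(S_0; U)$ and $n = n_0 + \dim X + \dim Y + \dim Z$. Applying \ref{4.2.1} to $U_1$, $U_2$, $U_3$ we obtain
\[
\Phi_1 \subset Y_1 \ot Z_1, \qquad \Phi_2 \subset X_2 \ot Z_2, \qquad \Phi_3 \subset X_3 \ot Y_3.
\]
Let $\widetilde X = X_2 + X_3$ be the sum amalgamated over $X$, so that $X_2 \cap X_3 = X$. Define $\widetilde Y = Y_1 + Y_3$ and $\widetilde Z = Z_1 + Z_2$ in the same way.

Assume that $S' = S_0 + S_1 + S_2 + S_3$ has rank less than $n_0$, where $S_1 \in \widetilde X \ot \Phi_1$, $S_2 \in \widetilde Y \ot \Phi_2$ and $S_3 \in \widetilde Z \ot \Phi_3$. The tensors $S_0$, $S_2$, $S_3$ map to zero in
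\[
\widetilde X \ot \widetilde Y/Y_3 \ot \widetilde Z/Z_2 = \widetilde X \ot Y_1/Y \ot Z_1/Z.
\]
Hence the image of $S_1$ in this space has rank less than $n_0$. Passing to the quotients $Y_1/Y$ and $Z_1/Z$ lowers the rank of a matrix by at most $\dim Y + \dim Z$, so every slice of $S_1$ along $\widetilde X$ has rank at most $n$. By \ref{4.2.1}(ii) there are projections $Y_1 \to Y$ and $Z_1 \to Z$ mapping all these slices into $U_1$.

The same argument applies to $S_2$ and $S_3$. The projections $X_2 \to X$ and $X_3 \to X$ so obtained agree on $X$, hence they define a projection $\widetilde X \to X$, and similarly for $Y$ and $Z$. The image of $S'$ under these three projections lies in $S_0 + X \ot U_1 + Y \ot U_2 + Z \ot U_3$ and has rank less than $n_0$. This is a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{theorem}
\label{4.3.1}
For every tensor $T$ of format $a \times b \times c$ over an infinite field there is a tensor $S$ such that
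\[
\R(T \oplus S) \le \R(S) + a + b + c - \sr(T).
\]
\end{theorem}

\begin{proof}
We may assume that $T \neq 0$. Take $\Phi$ as in \ref{4.2.2} and put $d = \dim \Phi_1 + \dim \Phi_2 + \dim \Phi_3$. Choose bases of the $\Phi_i$ consisting of matrices of rank one and form $S = S_0 + \sum_\varphi e_\varphi \ot \varphi$ as in \ref{2.1.1}. From \ref{2.1.1}, \ref{4.2.2} and \ref{4.1.2} we get
\[
\R(S) \ge d + N - \kappa.
\]
The last three sums in (\ref{identity}) lie in $A \ot \Phi_1$, $B \ot \Phi_2$, respectively $C \ot \Phi_3$. Their total can thus be written as $\sum_\varphi w_\varphi \ot \varphi$, with $w_\varphi$ in $A$, $B$ or $C$. It follows that
\[
T \oplus S = \sum_{s=1}^N (\alpha_s + x_s) \ot (\beta_s + y_s) \ot (\gamma_s + z_s) + \sum_\varphi (e_\varphi - w_\varphi) \ot \varphi.
\]
Therefore $\R(T \oplus S) \le N + d \le \R(S) + \kappa$.
\end{proof}

\begin{corollary}
\label{4.3.2}
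Over an infinite field, the tensor $M_n$ of multiplication of $n \times n$-matrices satisfies $\mr(M_n) \le 2n^2$. For $n \ge 3$ it is not additive.
\end{corollary}

\begin{proof}
This tensor has format $n^2 \times n^2 \times n^2$ and slice rank $n^2$, see \cite{blasiak}, remark 4.9. Bl\"aser \cite{blaser} proved that $\R(M_n) \ge 2n^2 + n - 2$ for $n \ge 3$, over any field.
\end{proof}

\subsection{Generic tensors}

\begin{prop}
\label{4.4.1}
Let $T$ be a general complex tensor of format $a \times b \times c$, where $1 \le a \le b \le c$. Then $\mr(T) \le b + c$. Moreover:
\begin{enumerate}
\item[(i)] if $abc > (b+c)(a+b+c-2)$, then $T$ is not additive;
\item[(ii)] if $ab \ge 2(a+b+c-2)$, then $\mr(T) = \mu(T) = b + c$.
\end{enumerate}
\end{prop}

\begin{proof}
The tensors of slice rank less than $a$ form a closed set, because the subspaces $A_0$, $B_0$, $C_0$ range over finitely many products of Grassmannians. This set is proper: by Tao's lemma, see \cite{blasiak}, a diagonal tensor with $a$ non-zero entries has slice rank $a$. Thus $\sr(T) = a$, and \ref{4.3.1} gives $\mr(T) \le b + c$.

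The tensors of rank at most $r$ lie in a variety of dimension at most $r(a+b+c-2)$. Under the hypothesis of (i) we therefore have $\R(T) > b + c$, which proves (i).

For (ii) it is enough, by \ref{3.1.2}, to show that $\mu(T) \ge b + c$. Assume the contrary. Then there are subspaces $B'$, $C'$ of codimensions $j$, $k$ and a tensor $T' \in A \ot B' \ot C'$ such that $\R(T - T') < j + k$. Suppose first that $k \ge j$. Then $k \ge 1$ and the image of $T$ in $A \ot B \ot C/C'$ has rank less than $2k$. The subspace $C'$ depends on $k(c-k)$ parameters. Hence the tensors admitting such a quotient lie in a subvariety of codimension greater than
\[
abk - 2k(a + b + k - 2) - k(c - k) = k (ab - 2a - 2b - c - k + 4).
\]
As $k \le c$, this number is non-negative by hypothesis, so a general $T$ has no such quotient. If $j > k$ we exchange the roles of $B$ and $C$ and use the inequality $ac \ge ab$.
\end{proof}

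Part (ii) shows that neither \ref{3.1.2} nor \ref{4.3.1} can be improved in general. It applies to the formats $a \times n \times n$ with $5 \le a \le n$ and $n \ge 6$. Part (i) applies to the format $5 \times 6 \times 7$, since $210 > 13 \cdot 16$, and to the formats $5 \times n \times n$ with $n \ge 7$. Thus theorem \ref{3.2.1} is false for five slices.

For four slices the inequality in (i) never holds. If every complex tensor of format $4 \times b \times c$ has rank at most $b + c$, for all $b$ and $c$, then all these tensors are additive, by \ref{3.1.2}. If one of them has slice rank $4$ and rank greater than $b + c$, then it is not additive, by \ref{4.3.1}. We do not know whether such a tensor exists.

\end{document}
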